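\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,microtype}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Linear cycle partitions of $3$-graphs]{A P\'osa theorem for linear cycles in $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $H$ be a $3$-uniform hypergraph with independence number $\alpha$.
We prove that its vertex set can be partitioned into at most $\alpha$
linear cycles, subsets of edges and single vertices. This settles the
$3$-uniform case of a conjecture of Gy\'arf\'as and S\'ark\"ozy.
The bound is attained for every $\alpha$, and it remains valid when
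edges of size two are also present.
\end{abstract}

\maketitle

\begingroup
\small
\noindent\textit{2020 Mathematics Subject Classification.}\enspace
05C65, 05C38, 05C69, 05C70.\par
\noindent\textit{Keywords.}\enspace
Linear cycle, loose cycle, vertex partition, independence number.
\endgroup
\medskip

\section{Introduction}
P\'osa~\cite{Posa} proved that a graph with independence number $\alpha$
can be partitioned into at most $\alpha$ cycles, edges and single vertices.
Gy\'arf\'as and S\'ark\"ozy~\cite{GS} conjectured the same bound for
linear cycles in uniform hypergraphs, and proved a version with weak
cycles; see also \cite[Conjecture~7]{Gy}. Gy\'arf\'as, Gy\H{o}ri and
Simonovits~\cite{GGS} singled out the $3$-uniform case and verified it
for hypergraphs that have no linear cycle. Ergemlidze, Gy\H{o}ri and
Methuku~\cite{EGM} proved the $3$-uniform covering version, in which
the cycles are edge-disjoint but may share vertices.

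A set of vertices of a hypergraph $H$ is \emph{independent} if it contains
no edge, and $\alpha(H)$ is the largest size of such a set. An
\emph{$r$-graph} is a finite hypergraph whose edges all have size $r$.
A \emph{linear cycle} is a cyclic sequence of at least three edges in
which consecutive edges share exactly one vertex, other pairs of edges
are disjoint, and no vertex lies in three edges. A \emph{piece} of $H$ is
the vertex set of a linear cycle, a nonempty subset of an edge, or a
single vertex. The conjecture says that every $r$-graph $H$ has a
partition into at most $\alpha(H)$ pieces.

We prove it for $r=3$ in a slightly stronger form. The case $r\ge4$ is
not treated here.

\begin{theorem}\label{thm:main}
Every $3$-graph $H$ has a partition of its vertex set into pieces and an
independent set containing exactly one vertex of each of these pieces.
In particular, $V(H)$ can be partitioned into at most $\alpha(H)$ pieces.
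\end{theorem}

For sharpness, note that a linear cycle in a $3$-graph has even order.
A complete $3$-graph of odd order at least five therefore needs two
pieces, and its independence number is two. Disjoint unions of such
$3$-graphs, with at most one isolated vertex added, attain the bound for
every value of $\alpha(H)$.

The covering theorem of~\cite{EGM} allows edges of size two. So does the
partition theorem, which in this form contains P\'osa's theorem.

\begin{corollary}\label{cor:mixed}
If every edge of a finite hypergraph $H$ has size two or three, then
$V(H)$ can be partitioned into at most $\alpha(H)$ pieces.
\end{corollary}

For edge-coloured $r$-graphs, Gy\'arf\'as and S\'ark\"ozy~\cite{GS}
obtained a partition into monochromatic pieces whose number is bounded
in terms of $r$, $\alpha(H)$ and the number of colours. Bustamante et
al.~\cite{BCFPS} proved a corresponding result for tight cycles.
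The structure of $3$-graphs without linear cycles is studied
in~\cite{GGS,EGM2}.

The usual proof of P\'osa's theorem takes an end $x$ of a longest path
and closes a cycle that contains $x$ and all its neighbours. In a
$3$-graph, an edge at $x$ may share two vertices with an edge of the
path and so fail to close a linear cycle. In~\cite{EGM}, these pairs
become edges of size two, and $x$ is added back to them after the
induction. This can place $x$ on several cycles. We show that the piece
needed for P\'osa's argument can always be found, unless $H$ contains one
particular configuration on five vertices.

\begin{theorem}\label{thm:structure}
Every $3$-graph $H$ with at least one vertex satisfies one of the following.
\begin{enumerate}
\item[(i)] There are a piece $D$ and a vertex $x\in D$ such that every edge
containing $x$ meets $D\setminus\{x\}$.
\item[(ii)] There are distinct vertices $a,b,c,d,w$ such that $\{a,b,w\}$
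and $\{a,c,d\}$ are edges and every edge meeting $\{a,b\}$ meets
$\{c,d,w\}$.
\end{enumerate}
\end{theorem}

The complete $3$-graph on five vertices shows that (ii) is needed.

We choose a cycle and an edge $\{w,a,b\}$ leaving it at $w$ so that as few
vertices as possible can be reached through that edge. We then reroute
the cycle through these vertices. Rerouting between consecutive
attachments is the method of Chv\'atal and Erd\H{o}s~\cite{CE}; see
Kouider~\cite{Kouider} for cycles whose deletion lowers the independence
number of a graph. The main difficulty comes from pairs of vertices that
a linear path can only enter simultaneously. Such pairs also govern the
description of linear connected components by Galliot, Gravier and
Sivignon~\cite{GGSi}. Section~\ref{sec:tools} proves the two facts about
them that we need, together with three rerouting lemmas.
Section~\ref{sec:trivial} treats the case in which there is no cycle to
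reroute, and this is where (ii) arises. Section~\ref{sec:first} puts $a$
on the cycle. Section~\ref{sec:second} does the same for $b$ and completes
the proofs. No external result is used.

\subsection{General notation}

Except in the proof of Corollary~\ref{cor:mixed}, $H$ is a $3$-graph,
and $H-X$ is obtained by deleting the vertices of $X$ and all edges
meeting $X$. A \emph{path} from $x_0$ to $x_{2\ell}$ is a sequence
$x_0x_1\cdots x_{2\ell}$ of distinct vertices such that
$\{x_{2i-2},x_{2i-1},x_{2i}\}$ is an edge for $1\le i\le\ell$.
It is \emph{trivial} if $\ell=0$. A \emph{cycle} is defined in the same
way, with $x_{2\ell}=x_0$ and $\ell\ge3$. The vertices $x_{2i}$ are
\emph{joints}, and $x_{2i-1}$ is the \emph{middle} of the $i$th edge.
We use one symbol for a path or cycle and for its vertex set, and write
$X-x$ for $X\setminus\{x\}$.

The first two vertices of a path can be interchanged, and so can the last
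two. Hence any two vertices of a path are the ends of a \emph{subpath},
formed by the shortest run of edges containing both. A path \emph{reaches}
a set $Z$ if its last vertex is its only vertex in $Z$. A \emph{path from
the pair} $\{x,x'\}$ is a path that starts at one of these vertices and
avoids the other. We often use the following observation:
\begin{equation}\label{eq:pair}
\begin{minipage}{0.82\textwidth}
if a path starts at $x$ and its first edge avoids $x'$, then each of its
edges is the last edge of a path from $\{x,x'\}$ made of its edges.
\end{minipage}
\end{equation}
To see this, stop at the given edge and, if $x'$ has occurred, discard
the edges before the last one containing $x'$.

For $x\notin Z$, an \emph{arm} from $x$ to $Z$ is a path from $x$ whose last
edge is its only edge meeting $Z$. The intersection of this edge with $Z$
is the \emph{foot} of the arm. It has one or two vertices.

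Let $C=c_0c_1\cdots c_{2m}$ be a cycle, let $C_i=c_0c_1\cdots c_{2i}$ for
$0\le i<m$, and consider arms to $C$ from a vertex $x\notin C$.
A foot is \emph{backward} if it has the form $\{c_{2i},c_{2i+1}\}$.
\begin{itemize}
\item An arm $A$ is an \emph{exit at $i$} if its foot is $\{c_{2i}\}$,
$\{c_{2i},c_{2i+1}\}$ or, when $i\ge1$, $\{c_{2i-1}\}$. The edges of $A$
and $C_i$ then form a path from $x$ to $c_0$, the \emph{stem} of $A$.
A path from $x$ is \emph{clear} (of $A$) if it meets the stem only in $x$.
\item An arm is an \emph{entry beyond $i$} if it avoids $C_i$ and its foot
is neither backward nor $\{c_{2i+1}\}$.
\item The \emph{height} of an arm avoiding $c_0$ is the largest $p$ such
that $c_p$ belongs to its foot.
\end{itemize}
Suppose that $A$ is an exit at $i$ and $B$ is a clear entry beyond $i$
of height $p$. Then $p\ge2i+2$. The subpath of $c_{2i+2}\cdots c_{2m}$
from $c_p$ to $c_{2m}$ meets $B$ only in $c_p$, and meets the stem only
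in $c_0$. We call it the \emph{retained arc}. Together with $B$ and the
stem it forms a cycle $C[A,B]$, which has $x$ as a joint and contains
$c_p,\ldots,c_{2m-1}$.

\subsection{Frames}

Call a $3$-graph \emph{irreducible} if it has a vertex and satisfies
neither outcome of Theorem~\ref{thm:structure}. In an irreducible $3$-graph,
\begin{equation}\label{eq:pendant}
\text{for every piece $D$ and every $x\in D$, some edge meets $D$ exactly in $x$.}
\end{equation}

A \emph{frame} is a pair $(P,\rho)$, where $P$ is a path from a vertex $w$
and $\rho$ is an edge containing $w$, such that one of the following holds:
$P$ is trivial; or $P$ becomes a cycle $C$ when one edge is added, and
$\rho\cap C=\{w\}$. The \emph{range} of the frame consists of the vertices
other than $w$ on those paths from $w$ that begin with $\rho$ and meet $P$
only in $w$. If $\rho=\{w,a,b\}$, these are the vertices on paths from
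$\{a,b\}$ that avoid $P$. The middle of the added edge is not on $P$, so
it may belong to the range.

An irreducible $3$-graph has an edge, and hence a frame. A frame is
\emph{minimal} if its range is as small as possible.

\section{Paths from pairs and rerouting}\label{sec:tools}

\subsection{Paths from a pair}

\begin{lemma}\label{lem:tight}
Let $E=x_0x_1\cdots x_{2\ell}$ be a path in a $3$-graph $G$, and let
$y\ne x_0$ be a vertex. Suppose that no path from $\{x_0,y\}$ contains
$x_{2\ell}$. Let $O$ be a path from $\{x_0,y\}$ that reaches a set $Z$,
and suppose that no path from $x_0$ reaches $Z$. Then, for some
$1\le i\le\ell$,
\[
 O=x_1x_2\cdots x_{2i-1}\qquad\text{and}\qquad x_{2i}\in Z.
\]
In particular, every vertex on a path from $\{x_0,y\}$ is on a path from $x_0$.
\end{lemma}
\begin{proof}
We use induction on $\ell$. The path $E$ contains $y$. Moreover $y=x_1$,
since otherwise the subpath from $y$ to $x_{2\ell}$ avoids $x_0$.
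Thus $\ell\ge1$. By the assumption on $Z$, we have $x_0\notin Z$, and $O$
starts at $x_1$ and avoids $x_0$.

Suppose $x_2\notin O$. The path $x_0x_2x_1$ followed by $O$ does not reach
$Z$, so $x_2\in Z$. The path $x_0x_1x_2$ does not reach $Z$ either, so
$x_1\in Z$. Hence $O=x_1$, and we take $i=1$.

Suppose $x_2\in O$. Then $x_1\notin Z$. If $x_2$ is not the second vertex
of $O$, then $x_0x_1x_2$ followed by the subpath of $O$ from $x_2$ to its
end reaches $Z$, a contradiction. So $O$ begins with $x_1x_2y'$ for some
$y'$. In $G-\{x_0,x_1\}$, no path from $\{x_2,y'\}$ contains $x_{2\ell}$,
because the edge $\{x_1,x_2,y'\}$ would extend it to a path from $y$
avoiding $x_0$. Also, no path from $x_2$ in this $3$-graph reaches $Z$.
Apply induction there to $x_2\cdots x_{2\ell}$, the vertex $y'$, and the
part of $O$ starting at $y'$.

The conclusion gives $|Z|\ge2$, which proves the last assertion.
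\end{proof}

\begin{lemma}\label{lem:two-ends}
Let $W$ be a path from a pair $q$ in a $3$-graph $G$. Suppose that $W$
reaches a set $Z$ with $|Z|\le2$ and $Z\cap q\subseteq W$. Let $Q$ be a
path that meets $q$ and starts outside $q\cup W\cup Z$. Then some path
with the same first vertex and first edge as $Q$ reaches $q$ or $Z$.
\end{lemma}
\begin{proof}
Write $W=w_0\cdots w_{2\ell}$ and $q=\{w_{-1},w_0\}$. If $|Z|=2$, write
$Z=\{w_{2\ell},w_{2\ell+1}\}$. All these vertices $w_i$ are distinct.
Stop $Q$ at its first edge $g$ containing one of them, and let $i$ be
largest with $w_i\in g$. The edge $g$ contains at most two of them.

If $i=-1$, the stopped path reaches $q$. If $i\ge1$ is odd and
$w_{i-1}\in g$, continue from $w_{i-1}$ back along $W$ to $w_0$; this
path reaches $q$. Otherwise, either $i=2\ell+1$ and the stopped path
reaches $Z$, or we can continue along the subpath of $W$ from $w_i$ to
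$w_{2\ell}$ and reach $Z$.
\end{proof}

\subsection{Closing and rerouting}

\begin{lemma}\label{lem:escape}
Let $\Omega$ be the range of a minimal frame in an irreducible $3$-graph.
Let $x\in\Omega$ be a joint of a cycle $C$, and let $z$ be the middle of
one of the two edges of $C$ containing $x$. Then there is a path $W$ from
$x$ such that $W\not\subseteq\Omega$, $W\cap C\subseteq\{x,z\}$, and the
first edge of $W$ meets $C$ only in $x$.
\end{lemma}
\begin{proof}
Deleting the edge with middle $z$ leaves a path $P'$ from $x$ with vertex
set $C-z$. By \eqref{eq:pendant}, some edge $\rho'$ meets $C$ exactly in $x$.
The range of the frame $(P',\rho')$ omits $x$ and has at least $|\Omega|$
vertices, so it is not contained in $\Omega$.
\end{proof}

When $z$ is the middle of $g$, we say that Lemma~\ref{lem:escape} is applied
\emph{at $x$ and $g$}.

\begin{lemma}\label{lem:close}
Let $\Omega$ be the range of a minimal frame in an irreducible $3$-graph.
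Let $S$ be a path from $x\in\Omega$ with at least two edges. Suppose that
every path from $x$ meeting $S$ only in $x$ lies in $\Omega$. Then no arm
from $x$ to $S-x$ has a foot consisting of just one of the last two
vertices of $S$.
\end{lemma}
\begin{proof}
Such an arm forms a cycle with $S$. Lemma~\ref{lem:escape}, applied at $x$
and the first edge of the arm, gives a path from $x$ that leaves $\Omega$
and meets $S$ only in $x$.
\end{proof}

\begin{lemma}\label{lem:reroute}
Let $\Omega$ be the range of a minimal frame in an irreducible $3$-graph.
Let $C=c_0\cdots c_{2m}$ be a cycle, and let $A$ be an exit at $i$ from
$x\in\Omega\setminus C$. Suppose that
\begin{enumerate}
\item[(a)] every clear path avoiding $C$ lies in $\Omega$;
\item[(b)] every clear arm to $C$ is an entry beyond $i$ or has height $2m-1$.
\end{enumerate}
Then no clear arm to $C$ is an entry beyond $i$.
\end{lemma}
\begin{proof}
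Otherwise choose a clear entry $B$ of least height. By (b), every clear
arm has at least this height, and so meets the retained arc of $C[A,B]$.
Apply Lemma~\ref{lem:escape} to this cycle at $x$ and the first edge of $B$.
The resulting path is clear and avoids the retained arc. It therefore
avoids $C$, contrary to (a).
\end{proof}

\section{Frames with a trivial path}\label{sec:trivial}

\begin{proposition}\label{prop:trivial}
If $(P,\rho)$ is a minimal frame in an irreducible $3$-graph $H$, then $P$
is not trivial.
\end{proposition}
\begin{proof}
Suppose $P=w$ and $\rho=\{w,a,b\}$, and let $\Omega$ be the range.
By \eqref{eq:pair}, a path from $a$ lies in $\Omega$ if it avoids $w$ and
its first edge avoids $b$. The same holds with $a$ and $b$ interchanged.
It follows that
\begin{equation}\label{eq:no-cycle}
\text{no cycle contains $w,a,b$ and has $a$ or $b$ as a joint.}
\end{equation}
Indeed, one of the two edges at that joint has a middle other than $w$,
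and Lemma~\ref{lem:escape} applied there gives a contradiction.

\smallskip\noindent\emph{Paths returning to $\rho$.}
Call an edge \emph{pendant at $a$} if it meets $\rho$ exactly in $a$, and
similarly for $b$. Both kinds exist by \eqref{eq:pendant}. Let $g_a$ be
pendant at $a$. The range of the frame $(a,g_a)$ is not contained in
$\Omega-a$, so some arm from $a$ to $\{w,b\}$ begins with $g_a$.
This arm has at least two edges. If its foot were a single vertex, it
would form with $\rho$ a cycle forbidden by \eqref{eq:no-cycle}.
Hence there is a path from $a$, beginning with $g_a$ and avoiding $w,b$,
to a vertex $a'$ such that $\{w,b,a'\}$ is an edge. Likewise, for each
$g_b$ pendant at $b$ there is a path $P_b$ from $b$, beginning with $g_b$
and avoiding $w,a$, to a vertex $b'$ such that $\{w,a,b'\}$ is an edge.

We claim that
\begin{equation}\label{eq:in-pendant}
\text{if $z\ne a$ and $\{w,b,z\}$ is an edge, then $z$ lies in every edge pendant at $b$.}
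\end{equation}
Fix $g_b$ and $P_b$. If $z\notin P_b$, then $P_b$, $\{b',a,w\}$ and
$\{w,z,b\}$ form a cycle forbidden by \eqref{eq:no-cycle}.
If $z\in P_b\setminus g_b$, the subpath of $P_b$ from $b$ to $z$ forms a
cycle with $\{z,w,b\}$. Let $x$ be the joint between $g_b$ and the second
edge of this subpath, and apply Lemma~\ref{lem:escape} at $x$ and that second
edge. The resulting path prolongs $g_b$ to a path from $b$ avoiding $w$.
So it lies in $\Omega$, a contradiction. This proves \eqref{eq:in-pendant},
and its analogue for $a$ follows by symmetry. In particular,
$a'\in g_b$ and $b'\in g_a$.

\smallskip\noindent\emph{The pendant edges.}
If $|g_a\cap g_b|=1$, then $\rho,g_a,g_b$ form a cycle forbidden by
\eqref{eq:no-cycle}. Suppose $g_a\cap g_b=\varnothing$. Some edge meets
$\{w,a,b'\}$ exactly in $a$. It avoids $b'$, so it is not pendant at $a$.
Thus it is $\{a,b,y\}$ with $y\notin\{w,b'\}$. Let $z\ne a$ be any vertex
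for which $\{w,b,z\}$ is an edge. Then $z\in g_b$, so $z\ne b'$. If $z\ne y$,
the edges $\{a,b,y\}$, $\{w,b,z\}$, $\{w,a,b'\}$ form a forbidden cycle.
Hence $z=y$. In particular $a'=y$, so $y$ lies in every edge pendant
at $b$. Every edge containing $b$ now contains $a$ or $y$, contrary to
\eqref{eq:pendant} for the piece $\{a,b,y\}$.

Consequently $g_a-a=g_b-b$ for all choices of $g_a$ and $g_b$. Call this
pair $\{c,d\}$; it contains $b'$. If $\{a,b,y\}$ is an edge with
$y\notin\{c,d,w\}$, it forms a forbidden cycle with $g_b$ and $\{b',w,a\}$.
Thus every edge meeting $\{a,b\}$ meets $\{c,d,w\}$. This is outcome (ii)
of Theorem~\ref{thm:structure}, contrary to irreducibility.
\end{proof}

\section{A cycle through the first vertex of the pair}\label{sec:first}

In this section and the next, $H$ is irreducible and $(P,\rho)$ is a minimal
frame with range $\Omega$, where $P$ starts at $w$ and $\rho=\{w,a,b\}$.
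By Proposition~\ref{prop:trivial}, there is a cycle $C=c_0\cdots c_{2m}$ with
\[
 c_0=w,\qquad P=C_{m-1},\qquad \rho\cap C=\{w\}.
\]
Put $u=c_{2m-1}$. An arm to $C$ is \emph{good} if it is a path from
$\{a,b\}$ and avoids $w$.

\subsection{The last good exit}

\begin{lemma}\label{lem:good}
There is a good arm, and no good arm is an exit at $m-1$.
\end{lemma}
\begin{proof}
If there is no good arm, every path from $\{a,b\}$ that avoids $w$ avoids
$C$. Then the frame $(w,\rho)$ also has range $\Omega$, contrary to
Proposition~\ref{prop:trivial}. A good exit at $m-1$, say from $a$,
contradicts Lemma~\ref{lem:close} for the path $a\,b\,c_0\cdots c_{2m-2}$.
\end{proof}

Let $k$ be the largest index of a good exit, or $0$ if there is none.
Then $k\le m-2$. An arm whose foot is backward, or is a single vertex other
than $u$, is an exit. Hence, for $k\le i\le m-2$,
\begin{equation}\label{eq:good-entry}
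\text{every good arm avoiding $C_i$ is an entry beyond $i$, and its foot is a pair or $\{u\}$.}
\end{equation}

Consider the paths from $w$ that begin with $\rho$ and meet $C$ only in $w$.
A pair $q$ disjoint from $C$ is a \emph{gate} if one of these paths meets $q$
but none reaches $q$. Thus $\{a,b\}$ is a gate, and every gate lies in $\Omega$.

\begin{lemma}\label{lem:gate}
Let $q$ be a gate, let $x\in q$, and let $k\le i\le m-2$. If an exit at $i$
from $x$ contains $q$, then no arm from $x$ to $C$ is clear of this exit.
\end{lemma}
\begin{proof}
Every clear path is a path from $q$ and avoids $w$. We use
Lemma~\ref{lem:two-ends} in $H-(C-w)$, with a path $Q$ from $w$ that begins
with $\rho$ and meets $q$. Since $q$ is a gate, the lemma shows that a set $Z$
of size at most two, disjoint from $C\cup(q-x)$ and reached by a clear path
avoiding $C$, is also reached by a path from $w$ beginning with $\rho$ in
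$H-(C-w)$.

Taking $Z$ to be a single vertex shows that every clear path avoiding $C$
lies in $\Omega$. Taking $Z$ to be the part outside $C$ of the last edge of
a clear arm shows that this edge is also the last edge of a good arm. By
\eqref{eq:good-entry}, every clear arm is an entry beyond $i$.
Lemma~\ref{lem:reroute} completes the proof.
\end{proof}

The edge $\rho$ is an exit at $0$ from both $a$ and $b$, and every good arm
is clear of it. So Lemmas~\ref{lem:good} and~\ref{lem:gate} give $k\ge1$.
Fix a good exit $A$ at $k$. By symmetry, $A$ starts at $a$ and avoids $b$.
Let $S$ be its stem. Then $S$ and $\rho$ form a cycle.

\begin{lemma}\label{lem:direct}
Every edge that contains $a$ and avoids $b$ meets $(S\cup C)-a$.
\end{lemma}
\begin{proof}
Suppose that an edge $g$ violates this. By \eqref{eq:pair}, every path from
$a$ that begins with $g$ and avoids $C$ lies in $\Omega$. By \eqref{eq:pair}
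and \eqref{eq:good-entry}, every clear arm to $C$ beginning with $g$ is an
entry beyond $k$. If there is no such arm, the frame $(S,g)$, with added
edge $\rho$, has its range in $\Omega-a$. This contradicts minimality.

Choose such an arm $B$ of least height. It has at least two edges; let $x$
be the joint between the last two. Apply Lemma~\ref{lem:escape} to $C[A,B]$
at $x$ and the last edge of $B$. The resulting path prolongs the part of
$B$ from $a$ to $x$ to a clear path that begins with $g$ and avoids the
retained arc. By the choice of $B$ it avoids $C$. Hence it lies in $\Omega$,
a contradiction.
\end{proof}

\subsection{The new cycle}

By \eqref{eq:pendant}, some edge meets $S\cup\rho$ exactly in $a$.
Lemma~\ref{lem:direct} shows that it is a clear good arm with one edge.
Among all clear good arms from $a$ with one edge, let $f$ have least height
$p$. Write
\[
 f=\{a,t,c_p\},\qquad C'=C[A,f].
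\]
If $t\in C$, then $t$ has index smaller than $p$. If $t\notin C$, then $c_p=u$
by \eqref{eq:good-entry}. In both cases $C'$ contains the last edge of $C$.

Every edge containing $a$ meets $(S-a)\cup\{b,c_p,\ldots,c_{2m-1}\}$.
Therefore \eqref{eq:pendant} gives
\begin{equation}\label{eq:forbidden}
\text{no cycle contains $S\cup\{b,c_p,\ldots,c_{2m-1}\}$.}
\end{equation}
It also gives an edge meeting $C'$ exactly in $a$. This edge must contain $b$,
so it is
\[
 \rho'=\{a,b,y\},\qquad b,y\notin C'.
\]
We keep this notation until the end of the proof of Theorem~\ref{thm:structure}.

\begin{lemma}\label{lem:y}
If $y\in C$, then $k=m-2$, $y=c_{2m-3}$ and $t\notin C$.
\end{lemma}
\begin{proof}
Let $y=c_j$, so that $2k<j<p$. If $j\ge2k+2$, then $\rho'$ is a clear entry
from $a$ beyond $k$, and $C[A,\rho']$ violates \eqref{eq:forbidden}.
Thus $j=2k+1$, and $\rho'$ is an exit from $a$ at $k+1$.

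Suppose $k+1\le m-2$. By Lemma~\ref{lem:gate}, every arm from $a$ to $C$
that avoids $b$ meets $C_{k+1}$. Hence the path $a\,b\,c_0\cdots c_{2k+2}$
satisfies the hypothesis of Lemma~\ref{lem:close}. The edge $f$ meets
$C_{k+1}$ but avoids $C_k$ and $y$. So it is an arm to this path with foot
$\{c_{2k+2}\}$, a contradiction.

Thus $k=m-2$ and $y=c_{2m-3}$. Now $f\cap C\subseteq\{c_{2m-2},u\}$, and
\eqref{eq:good-entry} gives $f\cap C=\{u\}$.
\end{proof}

\begin{proposition}\label{prop:shield}
Every path from $b$ that avoids $C'$ also avoids $C$, and hence lies in $\Omega$.
\end{proposition}
\begin{proof}
Suppose that an arm $E$ from $b$ to $C$ avoids $C'$. It is good, it avoids
$C_k\cup\{c_{2m-2},u\}$, and its height is less than $p$. By
\eqref{eq:good-entry}, it is an entry beyond $k$ and its foot $\Phi$ is a
pair. Thus $k+1\le m-2$, and Lemma~\ref{lem:y} gives $y\notin C$.
Let $x_0\cdots x_{2\ell}$, with $x_0=b$, be $E$ without its last edge.
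This is a path in $G=H-(S\cup C)$.

\smallskip\noindent\emph{Paths from $\{b,y\}$.}
No path from $\{b,y\}$ in $G$ contains $x_{2\ell}$. Otherwise $\rho'$, a
subpath ending at $x_{2\ell}$, and the last edge of $E$ form a clear entry
from $a$ that contains $b$ and has height less than $p$. This violates
\eqref{eq:forbidden}. By Lemma~\ref{lem:tight}, all paths from $\{b,y\}$ in $G$
lie in $\Omega$.

Deleting $f$ from $C'$ leaves a path from $a$, which forms a frame with
$\rho'$. The range of this frame is not contained in $\Omega-a$. Hence there
is an arm $O$ from $a$ to $C$ that begins with $\rho'$ and avoids
$C'\setminus\{a,t\}$. It is clear, contains $b$, and has height less than $p$.
By \eqref{eq:forbidden}, it is not an entry beyond $k$. So its last edge is
not the last edge of a good arm.

Let $Z$ be the part of this edge outside $C$. In $G$, a path from $\{b,y\}$
reaches $Z$ and no path from $b$ does. Lemma~\ref{lem:tight} gives
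$Z=\{x_{2i-1},x_{2i}\}$ for some $i\ge1$, and identifies the part of $O$
between its first and last edges. The foot of $O$ is a single vertex and $O$
is not an entry, so
\[
 O=a\,b\,x_1x_2\cdots x_{2i}\,c_{2k+1}.
\]
Moreover, $Z$ is a gate: the path $w\,a\,x_0\cdots x_{2\ell}$ meets it, and
$Z\cup\{c_{2k+1}\}$ is not the last edge of a good arm.

\smallskip\noindent\emph{Two exits at $k+1$.}
Put $x=x_{2i}$. The edge $Z\cup\{c_{2k+1}\}$ is an exit from $x$ at $k+1$.
By Lemma~\ref{lem:gate}, every arm from $x$ to $C$ that avoids $x_{2i-1}$ meets
$C_{k+1}$. Consider the path
\[
 x_{2i}x_{2i-1}\cdots x_0\,a\,c_0c_1\cdots c_{2k+2}.
\]
A path from $x$ that meets it only in $x$ avoids $C$ and prolongs
$x_0\cdots x_{2i}$ to a path from $\{a,b\}$. So Lemma~\ref{lem:close} applies.
The part of $E$ starting at $x$ meets $C_{k+1}$ and avoids $C_k$, and that
lemma forces $\Phi=\{c_{2k+1},c_{2k+2}\}$.

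Now $O-a\subseteq E$, and $E$ avoids $f$. Hence $f$ avoids both $O-a$ and
$C_{k+1}$. Thus $f$ is clear of the exit $O$ from $a$ at $k+1$.
Since $O$ contains the gate $\{a,b\}$, this contradicts Lemma~\ref{lem:gate}.
\end{proof}

\section{A cycle through the second vertex of the pair}\label{sec:second}

We now reroute $C'$ through $b$. Unless another target is named, an arm in this
section is an arm from $b$ to $C'$. By Proposition~\ref{prop:shield}, all its
edges except the last avoid $C$, and condition (a) of Lemma~\ref{lem:reroute}
holds for $C'$ and every exit from $b$. Let $n$ be the number of edges of $C'$.

\begin{lemma}\label{lem:free}
Some arm avoids both $a$ and $y$.
\end{lemma}
\begin{proof}
Otherwise every path from $b$ that avoids $\{a,y\}$ avoids $C'$, and so lies in
$\Omega$. Let $g$ be an edge meeting $\rho'$ exactly in $b$. The range of the
frame $(b,g)$ is not contained in $\Omega-b$. So there is an arm $B$ from $b$
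to $\{a,y\}$ that begins with $g$. It has at least two edges, and all but the
last avoid $C'$. If its foot is a single vertex, $B$ forms a cycle with $\rho'$.
If its foot is $\{a,y\}$, then $w\notin B$, and $B$ forms a cycle with $\rho$.
Either cycle contains $a$ and $y$. Lemma~\ref{lem:escape}, applied at $b$ and
$g$, gives a path from $b$ that avoids $\{a,y\}$ and leaves $\Omega$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:t}
The triple $\{a,b,t\}$ is not an edge.
\end{lemma}
\begin{proof}
Suppose it is. Label $C'$ as $d_0\cdots d_{2n}$ with $d_0=a$, $d_{2n-2}=c_p$
and $d_{2n-1}=t$. We first note that
\begin{equation}\label{eq:first-edge}
\text{the first edge of every arm with foot $\{c_p,t\}$ contains $y$.}
\end{equation}
Otherwise \eqref{eq:pair} gives an arm from the pair $\{b,y\}$ with the same
last edge. Replacing $f$ in $C'$ by $\rho'$ and this arm produces a cycle
containing $C'\cup\{b\}$, contrary to \eqref{eq:forbidden}.

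Among the exits that avoid $t$, choose $B$ with the largest index $i$.
The edge $\rho'$ is such an exit at $0$; if $i=0$, take $B=\rho'$.
Lemma~\ref{lem:close} for the path $b\,t\,d_0d_1\cdots d_{2n-2}$ gives
$i\le n-2$. By the choice of $i$, a clear arm that is not an entry beyond $i$
has foot $\{c_p,t\}$, and hence height $2n-1$. Lemma~\ref{lem:reroute} now
shows that every clear arm has foot $\{c_p,t\}$. By \eqref{eq:first-edge}, the
first edge of every clear arm contains $y$.

If $y\in B$, there is no clear arm. Then $i\ge1$ by Lemma~\ref{lem:free}, and
the edge $\{a,b,t\}$ contradicts Lemma~\ref{lem:close} for the stem of $B$.
If $y\notin B$, then $i\ge1$, and the stem forms a cycle with $\rho'$.
Apply Lemma~\ref{lem:escape} to it at $b$ and $\rho'$. The resulting path is
clear, its first edge avoids $y$, and it meets $C'$ because it leaves $\Omega$.
This is again a contradiction.
\end{proof}

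From now on, orient $C'$ so that $a,t,c_p$ occur consecutively in this order.

\begin{lemma}\label{lem:backward}
No arm has a backward foot.
\end{lemma}
\begin{proof}
Label $C'$ as $d_0\cdots d_{2n}$ with $d_0=w$, and let $a=d_{2j}$.
Suppose that an arm $B$ has foot $\{d_{2i},d_{2i+1}\}$, where $i$ is as large
as possible.

If $i>j$, this foot lies on the retained arc and is also a backward foot of
$C$. This includes the first edge of the arc when $p$ is odd, where the foot is
$\{c_p,c_{p-1}\}$. So $B$ is a good arm to $C$ that violates
\eqref{eq:good-entry}.

If $i=j$, the last edge of $B$ is $\{x,a,t\}$, and $x\ne b$ by
Lemma~\ref{lem:t}. Since $x$ lies in an earlier edge of $B$, we have
$x\notin C\cup C'$. Lemma~\ref{lem:direct} gives $t\in C$. But then
$\{x,a,t\}$ is a good arm from $a$ to $C$ that avoids $C_k$ and has foot
$\{t\}\ne\{u\}$, contrary to \eqref{eq:good-entry}.

Thus $i<j$, and $B$ is an exit at $i$ whose stem avoids $a$. The stem contains
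$d_{2i+1}$, so every clear arm is an entry beyond $i$. By
Lemma~\ref{lem:reroute}, there is no clear arm. In particular, $\rho'$ is not
clear. Hence $y\in B$, and $B$ has at least two edges. The edge $\rho$ meets
the stem exactly in $b$ and $w$, contrary to Lemma~\ref{lem:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose that $H$ is irreducible, and use the notation above. Label $C'$ as
$d_0\cdots d_{2n}$ with $d_0=a$, $d_1=t$ and $d_2=c_p$. The edge $\rho'$ is an
exit at $0$, and Lemma~\ref{lem:free} gives a clear arm. By
Lemma~\ref{lem:reroute}, some clear arm $B$ is not an entry beyond $0$.
By Lemma~\ref{lem:backward}, its foot is $\{t\}$. Note that $y\notin B$.

\smallskip\noindent\emph{The position of $t$.}
We claim that
\begin{equation}\label{eq:low}
\text{no arm from $b$ to $C$ that avoids $S\cup\{y\}$ has height at most $p$.}
\end{equation}
Such an arm is an entry beyond $k$ by \eqref{eq:good-entry}. If $y\in C$, its
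foot is $\{u\}$ by Lemma~\ref{lem:y}. In either case, the subpath of $C$ that
this entry retains avoids $y$. This subpath, the arm, $\rho'$ and $S$ form a
cycle that violates \eqref{eq:forbidden}. This proves \eqref{eq:low}.

If $t\in C$, then $B$ is an arm to $C$ whose foot lies in
$(C\setminus C')\cup\{t\}$. Its height is less than $p$, contrary to
\eqref{eq:low}. Hence $t\notin C$ and $p=2m-1$, so
\[
 d_2=u,\qquad d_3=c_{2m-2},\qquad d_4=w.
\]
By \eqref{eq:low}, every path from $b$ that avoids $S\cup\{y\}$ now avoids $C$.
Thus every arm with foot $\{d_3\}$ contains $y$. Also,
Lemma~\ref{lem:close} applies to the path $b\,y\,a$ followed by $S$, whose last
two vertices are $d_5$ and $w$. Thus every arm with foot $\{d_5\}$ contains $y$.

\smallskip\noindent\emph{The last rerouting.}
The arm $B$ is an exit at $1$, and its stem consists of $B$ and $f$.
Suppose that no clear arm has foot $\{d_3\}$. By Lemmas~\ref{lem:backward}
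and~\ref{lem:reroute}, there is no clear arm at all. The edge $\rho'$ meets the
stem exactly in $b$ and $a$, contrary to Lemma~\ref{lem:close}.

So some arm $B'$ with foot $\{d_3\}$ meets $B$ only in $b$, and $y\in B'$.
Relabel $C'$ starting from $d_2$, with the same orientation. Then $B'$ is an
exit at $1$. An arm clear of $B'$ avoids $y$, so its foot is not $\{d_5\}$.
By Lemma~\ref{lem:backward}, it is an entry beyond $1$. Since $B$ is clear of
$B'$, this contradicts Lemma~\ref{lem:reroute}. Hence no $3$-graph is
irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|V(H)|$, the empty case being trivial. Apply
Theorem~\ref{thm:structure}. In case (i), take the piece $D$ and put $J=\{x\}$.
In case (ii), take the pieces $\{a,c,d\}$ and $\{b,w\}$ and put $J=\{a,b\}$.
Let $X$ be the union of the chosen pieces. The set $J$ has one vertex in each
of them, and every edge meeting $J$ meets $X\setminus J$. By induction, $H-X$
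has a partition into pieces and an independent set $I$ with one vertex in each.
Then $I\cup J$ is independent in $H$. Adding the chosen pieces gives the
required partition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
Let $H$ have $s$ edges of size two. Replace each such edge $\{x,y\}$ by a new
set $K_{xy}$ of five vertices, all triples inside $K_{xy}$, and the five triples
$\{x,y,z\}$ with $z\in K_{xy}$. Call the resulting $3$-graph $H^*$.
An independent set of $H^*$ has at most two vertices in $K_{xy}$, and none if
it contains both $x$ and $y$. Deleting one end of each such pair $\{x,y\}$
from its part in $V(H)$ leaves an independent set of $H$.
Hence $\alpha(H^*)\le\alpha(H)+2s$.

Partition $H^*$ into at most $\alpha(H^*)$ pieces, and fix $K=K_{xy}$.
No cycle lies inside $K$, and a cycle uses at most one edge $\{x,y,z\}$.
So a cycle that meets $K$ does so in a single vertex $z$, which is the middle
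of $\{x,y,z\}$. Thus each piece that meets $K$ without lying in $K$ contains
exactly one vertex of $K$ and at least one of $x,y$.

If there is at most one such piece, at least two pieces lie inside $K$.
Discard them, and delete the vertex of $K$ from the remaining piece, if there is
one. A cycle through $\{x,y,z\}$ then uses the edge $\{x,y\}$ instead.
If there are two such pieces, they are $\{x,z\}$ and $\{y,z'\}$, and at least
one piece lies inside $K$. Replace all these by $\{x,y\}$.
In both cases the number of pieces falls by at least two. Doing this for all
$s$ sets $K_{xy}$ gives a partition of $H$ into at most $\alpha(H)$ pieces.
\end{proof}

\end{document}
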